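\documentclass[12pt]{amsart}

\title{On Maximum and Generic Ranks: Below the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\rmax}{r_{\mathrm{max}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\newcommand{\defining}[1]{\textbf{#1}}

\begin{document}

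\begin{abstract}
We show that for every $n$-dimensional variety parametrized by forms of degree $d$, the maximum rank is at most $1+\eps$ times the generic rank plus $O_{d,\eps}(n^{\lfloor d/2\rfloor})$. No symmetry is assumed, and the generic rank need not have its expected value. We deduce a bound for arbitrary varieties in terms of jets. For rational homogeneous varieties we lower the factor $2$ of Blekherman and Teitler to $1+1/n+\eps$, up to an additive term; the constant $1+1/n$ and the order of that term are optimal. All bounds hold for real and complex rank.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about tensors and polynomials ask how many simple summands are needed to write a given vector. For a general vector the answer can be read off from tangent spaces. Special vectors may need more summands, and it is much harder to say how many more.

Throughout, $\F$ is $\R$ or $\C$, $V$ is an $\F$-vector space of dimension $N$, and $X\subset\PP V$ is an irreducible nondegenerate variety of dimension $n\geq1$ with affine cone $\hat X$. Over $\R$ we require the real points to be Zariski dense. The \defining{rank} of a vector is the least number of $\F$-points of $\hat X$ that add up to it, and the \defining{maximum rank} is denoted $\rmax$. The \defining{generic rank} $\rgen$ is the rank of a general vector after complexification. Over $\R$ it is also the least typical rank \cite[Thm.~2]{BT}. Counting parameters gives $\rgen\geq N/(n+1)$.

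Blekherman and Teitler \cite{BT} proved, over both fields, that
\begin{equation}\label{eq:BT}
  \rmax\leq2\rgen .
\end{equation}
Binary forms show that the factor $2$ cannot be lowered in general, and equality holds for some real curves \cite{BSinn}. Buczy\'nski, Han, Mella and Teitler \cite{BHMT} obtained $2\rgen-1$ for complex curves and homogeneous varieties. Better factors are known for particular families. The ratio $\rmax/\rgen$ tends to $3/2$ for complex ternary forms of large degree \cite{DP}. It equals $1$ for sums of a fixed power of complex forms of large degree \cite{BrS}. Closest to our work, Buczy\'nski and Micha{\l}ek \cite{BM} showed that it tends to $1$ for three-way tensors whose sides grow in fixed proportions.

Our main result shows that the last phenomenon has nothing to do with the symmetry of tensors or with the value of their generic rank. It holds for all polynomial maps of bounded degree, as soon as the generic rank is large.

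\begin{theorem}\label{thm:param}
For every $d\geq3$ and $\eps>0$ there is a constant $C$ with the following property. If $\hat X$ is the Zariski closure of the image of a homogeneous polynomial map $P\colon E\to V$ of degree $d$ between $\F$-vector spaces, then
\[
  \rmax\leq(1+\eps)\,\rgen+Cn^{\lfloor d/2\rfloor}.
\]
This many summands suffice even if each must be a scalar multiple of a value of $P$.
\end{theorem}

In other words, the bound holds for every linear projection of a Veronese variety. The generic rank of such a projection can have order $n^{d-1}$. For $d=3$ the additive term has the right order, since complex $2\times a\times a$ tensors have generic rank $a$ and maximum rank $\lfloor3a/2\rfloor$ \cite{JaJa}. We do not know whether $Cn$ suffices for $d\geq4$. For the Segre varieties treated in \cite{BM} we recover the leading term, but their error term is better than ours.

Near a smooth point every variety is close to the image of a cubic map, so Theorem~\ref{thm:param} has a consequence for arbitrary $X$. A subspace $\cF\subset V^*$ \defining{separates $3$-jets} at a smooth point $p$ if $\cF\to\mathcal O_{X,p}(1)/\mathfrak m_p^4$ is onto. Let $\Lambda(X)$ be the largest dimension of a subspace that separates $3$-jets at no smooth point.

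\begin{theorem}\label{thm:jets}
For every $\eps>0$ there is $n_0$ such that every $X$ of dimension $n\geq n_0$ satisfies
\[
  \rmax\leq(1+\eps)\,\rgen+\Lambda(X).
\]
\end{theorem}

For homogeneous varieties we need no restriction on degree or dimension. We call $X$ \defining{rational homogeneous} if it is the orbit of the highest weight line in an irreducible representation of a split semisimple group. Then $X$ is a Segre product, with one factor for each simple factor of the group. Let $e$ be the largest degree of a factor that is a rational normal curve, with $e=1$ if there is none.

\begin{theorem}\label{thm:homog}
For every $\eps>0$ there is a constant $C$ such that every rational homogeneous variety satisfies
\[
  \rmax\leq\Bigl(1+\frac1n+\eps\Bigr)\rgen+Cen .
\]
\end{theorem}

In Section~\ref{sec:applications} we show that $1+1/n$ is optimal for each $n\geq2$, and that a term of order $en$ is necessary.

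\section{Proofs of Main Theorems}

We first give two general lemmas and then treat the three theorems in turn. Generic dimensions are computed over $\C$. Our real parameter spaces have dense real points, so general choices can be made over $\F$.

\subsection{Cancelling and spanning}

Let $\phi\colon Y\to\hat X$ be a morphism from a smooth variety: either $P$, or the inclusion of the smooth locus. A \defining{block} is a finite list of pairs $(\beta_i,y_i)$ with $\beta_i\in\F^*$ and $y_i\in Y(\F)$. Its \defining{sum} is $\sum\beta_i\phi(y_i)$, and its \defining{span} is the sum of the images of the differentials $d\phi_{y_i}$. The case $k=1$ of the next lemma is the regular cancellation criterion of \cite[Lem.~2.1]{BM}.

\begin{lemma}\label{lem:cancel}
Let $S_1,\dotsc,S_k$ be blocks of total size $r$. Let $W_j$ be the sum of the spans of $S_1,\dotsc,S_j$, with $W_0=0$. Suppose that the sum of $S_j$ lies in $W_{j-1}$ for each $j$, and that $W_k=V$. Then every vector is a linear combination of $r$ values of $\phi$.
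\end{lemma}

\begin{proof}
If $k=1$, the sum map is a submersion at one of its zeros. Its image contains a neighborhood of $0$, and we conclude by scaling.

If $k\geq2$, we merge the last two blocks. Work modulo $W_{k-2}$. Let $f(u)$ and $g(v)$ be the sums of $S_{k-1}$ and $S_k$ as analytic functions of local coordinates centered at their points. Since $f(0)=0$, the function $F(t,u,v)=t^{-1}f(tu)+g(v)$ is analytic across $t=0$, where it equals $df_0(u)+g(v)$. By hypothesis $F(0,\cdot,\cdot)$ has a zero $(u_0,0)$ at which it is a submersion. So $F(t,\cdot,\cdot)$ has such a zero for small $t\neq0$. This gives a block of size $|S_{k-1}|+|S_k|$ with sum in $W_{k-2}$ whose span maps onto $V/W_{k-2}$. Now use induction.
\end{proof}

The second lemma is the stationarity argument of {\AA}dlandsvik \cite{Ad}, in a form close to that of Blomenhofer and Casarotti \cite{BC}.

\begin{lemma}\label{lem:span}
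Let $(B_y)$ be an irreducible algebraic family of $t$-dimensional subspaces that together span $V$. For a proper subspace $K\subset V_\C$, let $t(K)$ be the dimension of the image of a general $B_y$ in $V_\C/K$. Put
\[
  \mu=\max_K\frac{\operatorname{codim}K}{t(K)}.
\]
Then $\lfloor\mu\rfloor+t$ general members span $V$. If the family is equivariant under a group, the maximum may be restricted to invariant $K$.
\end{lemma}

\begin{proof}
Put $W_s=B_{y_1}+\dotsb+B_{y_s}$ and $a_s=\dim(B_y\cap W_s)$ for general $y,y_1,y_2,\dotsc$. If $W_s\neq V$ then $a_s<t$. Suppose that $W_s\neq V$ and $a_s=a_{s+1}$. Then $B_y\cap W_{s+1}=B_y\cap W_s$ does not depend on $y_{s+1}$. By symmetry it depends on none of the $y_i$; call it $B'_y$. The span $K$ of the general $B'_y$ lies in a general $W_s$, so it is proper. It is invariant in the equivariant case.

Since $B_y\cap W_{s+1}\subset K\subset W_{s+1}$, the images of $s+2$ general members in $V/K$ are independent. Hence $s+2\leq\mu$. Thus from $s=\lfloor\mu\rfloor$ on, $a_s$ increases strictly until $W_s=V$. This takes at most $t$ steps.
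\end{proof}

If $X$ is invariant under a group acting irreducibly on $V_\C$, we may apply the lemma to its tangent spaces. Terracini's lemma then gives the bound of \cite{BC},
\begin{equation}\label{eq:generic}
  \rgen\leq\frac{N}{n+1}+n+1 .
\end{equation}

\subsection{Parametrized varieties}

We will build a block of bounded size and sum zero whose points are, on average, almost as useful as general points.

Put $q=\lfloor d/2\rfloor$. Let $k\geq d$, and let $\Bbbk$ be a field whose order $Q\geq k$ is a power of $2$. Let $\cC\subset\Bbbk^k$ be the Reed--Solomon code obtained by evaluating the polynomials of degree at most $q$ at $k$ distinct points. It has $b=Q^{q+1}$ words, and two distinct words agree in at most $q$ positions. Take variables $v_{i,a}$, for $1\leq i\leq k$ and $a\in\Bbbk$, and put
\[
  u_c=v_{1,c_1}+\dotsb+v_{k,c_k}\qquad(c\in\cC).
\]

\begin{lemma}\label{lem:code}
The form $\sum_{c\in\cC}u_c^d$ is a linear combination, over $\mathbb Q$, of at most $(2k)^dQ^q$ $d$th powers of linear forms.
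\end{lemma}

\begin{proof}
Expanding the power gives $k^d$ sums of the shape $\sum_c\prod_{i\in I}v_{i,c_i}^{\alpha_i}$, where $\alpha_i\geq1$ and $\sum\alpha_i=d$. The projection $\cC_I$ of $\cC$ to $\Bbbk^I$ has dimension $\min\{|I|,q+1\}$. Let $\psi\colon\Bbbk\to\{\pm1\}$ be a nontrivial additive character. By orthogonality of characters, our sum is a rational multiple of
\[
  \sum_{\eta\in\cC_I^\perp}\ \prod_{i\in I}\Bigl(\sum_{a\in\Bbbk}\psi(\eta_ia)\,v_{i,a}^{\alpha_i}\Bigr).
\]
The factors with $\alpha_i=1$ are linear forms. Expand the other factors, say $s$ in number. We obtain $Q^{s+\max\{0,|I|-q-1\}}$ products of $d$ linear forms. This is at most $Q^q$, because $s\leq q$ and $s+|I|\leq d\leq2q+1$. By polarization each product is a combination of at most $2^d$ powers.
\end{proof}

The map $P$ is the composite of $u\mapsto u^d$ with a linear map $\Sym^dE\to V$. So for every choice $v$ of vectors $v_{i,a}\in E$, Lemma~\ref{lem:code} gives a block with sum zero that contains the points $u_c$ and has size at most
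\begin{equation}\label{eq:size}
  b\bigl(1+(2k)^d/Q\bigr).
\end{equation}
Its span contains $B_v=\sum_c\operatorname{im}dP_{u_c}$.

We must estimate $B_v$ in every quotient of $V$. Work over $\C$, and use $P$ to identify $V^*$ with a space of forms on $E$. For $\cF\subset V^*$ let $M_\cF(u)\colon E\to\cF^*$ be the Jacobian at $u$, and let $\tau(\cF)$ be its generic rank. This is the dimension of the image of $\hat X$ in $\cF^*$. Sums of $\rgen$ points of that image are dense, so
\begin{equation}\label{eq:count}
  \dim\cF\leq\rgen\,\tau(\cF)\qquad\text{for every }\cF\subset V^*.
\end{equation}
The image of $B_v$ in $\cF^*$ is the image of
\[
  J(v)\colon E^{\cC}\to\cF^*,\qquad(t_c)\mapsto\sum_cM_\cF(u_c)\,t_c .
\]
We bound its rank by differentiating relations with respect to $v$. Differentiation along general parameters is a familiar device in interpolation problems; see for example \cite{EKL}.

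\begin{lemma}\label{lem:independent}
Fix $\cF$ and let $v$ be general. Let $\cF'\subset\cF$ consist of the forms whose derivatives of order at most $q+1$ vanish at every $u_c$. Then
\[
  \operatorname{rank}J(v)\geq b\,(1-d/k)\,\tau(\cF').
\]
\end{lemma}

\begin{proof}
Put $\tau'=\tau(\cF')$ and fix $c\in\cC$. It suffices to show that the components $t_c$ of the elements of $\ker J(v)$ satisfy at least $(1-d/k)\tau'$ independent linear conditions.

Keep $\cF'$ fixed and choose a general $w\in E$. Over the ring
\[
  R=\C[\lambda_1,\dotsc,\lambda_k]/(\lambda_1^2,\dotsc,\lambda_k^2),
\]
deform $v$ by adding $\lambda_iw$ to $v_{i,c_i}$ for each $i$. Since $J$ has constant rank near $v$, each element of $\ker J(v)$ lifts to a relation $(\tilde t_{c'})$ over $R$. Restrict this relation to $\cF'$.

For $c'\neq c$, the point $u_{c'}$ moves by $w$ times a sum of at most $q$ of the $\lambda_i$. The $(q+1)$st power of such a sum is zero, and $M_{\cF'}$ vanishes to order $q+1$ at $u_{c'}$. So all these terms disappear, and we are left with
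\[
  M_{\cF'}(u_c+\sigma w)\,\tilde t_c=0,\qquad\sigma=\lambda_1+\dotsb+\lambda_k .
\]

The matrix $M_{\cF'}(u_c+zw)$ has rank $\tau'$ over $\C(z)$ and entries of degree less than $d$. Write it in Smith normal form $A(z)D(z)B(z)$ over $\C[[z]]$. Here $A$ and $B$ are invertible, and the nonzero diagonal entries of $D$ are $z^{m_1},\dotsc,z^{m_{\tau'}}$. The sum of the $m_i$ is the least order of a minor of size $\tau'$, so it is at most $d\tau'$. Hence $m_i\leq k$ for at least $(1-d/k)\tau'$ indices $i$.

For these indices $\sigma^{m_i}\neq0$, since $\sigma^k=k!\,\lambda_1\dotsm\lambda_k$. But $\sigma^{m_i}\,(B(\sigma)\tilde t_c)_i=0$. So $(B(\sigma)\tilde t_c)_i$ is not a unit of $R$, which says that $(B(0)t_c)_i=0$. These are the required conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Take $k>d$. Let $\cF\neq0$ and $\tau=\tau(\cF)$, so $1\leq\tau\leq n+1$. Let $v$ and $\cF'$ be as in Lemma~\ref{lem:independent}. Each $u_c$ is a general point, so near it the forms in $\cF$ are functions of $\tau$ local coordinates. Therefore $\cF'$ has codimension at most $b\binom{\tau+q+1}{q+1}\leq b(q+2)\tau^{q+1}$ in $\cF$. Applying \eqref{eq:count} to $\cF'$ gives
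\[
  \dim\cF\leq\rgen\,\tau(\cF')+b(q+2)\tau^{q+1}.
\]
The rank of $J(v)$ is at least $\tau$, and also at least $b(1-d/k)\tau(\cF')$. Hence the constant of Lemma~\ref{lem:span} for the family of general $B_v$ satisfies
\[
  \mu\leq\frac{\rgen}{b(1-d/k)}+b(q+2)(n+1)^q .
\]
This family spans $V$, since $P(u)\in\operatorname{im}dP_u$, and its members have dimension at most $b(n+1)$. So at most $\mu+b(n+1)$ of our blocks together have span $V$. Their sum is zero. Lemma~\ref{lem:cancel} and \eqref{eq:size} now give
\[
  \rmax\leq\Bigl(1+\frac{(2k)^d}{Q}\Bigr)\Bigl(\frac{k}{k-d}\,\rgen+(q+3)\,Q^{2q+2}(n+1)^q\Bigr).
\]
We may assume $\eps\leq1$. Take $k=\lceil6d/\eps\rceil$, and let $Q$ be the least power of $2$ with $Q\geq3(2k)^d/\eps$. This proves the theorem, with $C=(d/\eps)^{O(d^2)}$.
\end{proof}

\subsection{Arbitrary varieties}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
Put $t=\binom{n+3}{3}$. Apply the preceding proof and \eqref{eq:generic} to $u\mapsto u^3$ on $\F^{n+1}$. For large $n$ we obtain a block of size $r\leq(1+\eps)t/(n+1)$ with sum zero and full span. Discard any zero vectors and dehomogenize in general coordinates. Then the map
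\[
  m\colon(\F\times\F^n)^r\to\F^t,\qquad(\beta_j,z_j)_j\mapsto\Bigl(\sum_j\beta_jz_j^\alpha\Bigr)_{|\alpha|\leq3}
\]
is a submersion at one of its zeros.

Let $\cF_0=V^*$. As long as $\dim\cF_{i-1}>\Lambda(X)$, choose a smooth $\F$-point $p_i$ at which $\cF_{i-1}$ separates $3$-jets, and let $\cF_i$ be the kernel of the jet map. This stops after $s\leq N/t$ steps. Let $\phi_i\colon(\F^n,0)\to\hat X$ lift an analytic chart at $p_i$. Its Taylor coefficients $e_{i,\alpha}$ with $|\alpha|\leq3$, taken for all $i$, are linearly independent. At most $\Lambda(X)$ points of $\hat X$ complete them to a basis of $V$.

Work modulo the span of these points. Divide the $e_{i,\alpha}$-coordinate of
\[
  \sum_{i=1}^s\sum_{j=1}^r\beta_{ij}\,\phi_i(\eta z_{ij})
\]
by $\eta^{|\alpha|}$. The Taylor remainders are divisible by $\eta^4$, so the resulting map is analytic at $\eta=0$. There it is the product of $s$ copies of $m$. For small $\eta\neq0$ it is therefore a submersion at one of its zeros. By scaling, every vector of the quotient is a sum of $sr$ points of $\hat X$. Finally $sr\leq(1+\eps)N/(n+1)\leq(1+\eps)\rgen$.
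\end{proof}

\subsection{Homogeneous varieties}

We need one more general inequality. For the trivial grading it is \eqref{eq:BT}. Cancellation along orbits of a finite diagonal group is used in \cite{BrS}.

\begin{proposition}\label{prop:graded}
Let $V=\bigoplus_{j\in\mathbb Z}V_j$, with projections $\pi_j$. Suppose $\hat X$ is stable under the action $t\cdot v=\sum t^j\pi_jv$ of $\F^*$. Let $g_j$ be the generic rank in $V_j$ with respect to the closure of $\pi_j\hat X$. Then
\[
  \rmax\leq\sum_jg_j+\max_jg_j .
\]
\end{proposition}

\begin{proof}
Take general points $x_i\in\hat X$, for $i\leq\max g_j$, with tangent spaces $T_i$. By Terracini's lemma $\sum_{i\leq g_j}\pi_jT_i=V_j$. Let $J_i=\{j:g_j\geq i\}$, and choose $|J_i|+1$ distinct positive numbers $t_a$. All maximal minors of the generalized Vandermonde matrix $(t_a^j)_{a,\,j\in J_i}$ are nonzero. So there are nonzero $\beta_a$ with $\sum_a\beta_at_a^j=0$ for all $j\in J_i$. Let $S_i$ be the block $(\beta_a,t_a\cdot x_i)_a$.

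Modulo the $V_j$ with $j\notin J_i$, this block has sum zero and span $\bigoplus_{j\in J_i}\pi_jT_i$. By induction, $S_1,\dotsc,S_i$ together have span $\bigoplus_j\sum_{h\leq i}\pi_jT_h$, which contains each $V_j$ with $j\notin J_{i+1}$. Lemma~\ref{lem:cancel} applies, and $\sum_i(|J_i|+1)=\sum g_j+\max g_j$.
\end{proof}

Now let $X=\prod X_i$ be rational homogeneous under $G=\prod G_i$, with each $G_i$ simple and simply connected. Write $n_i=\dim X_i$, and let $N_i>n_i$ be the dimension of the corresponding module. We use $n_Z$, $N_Z$ and $V_Z$ in the same way for a subproduct $Z$. Let $v$ be a highest weight vector, of weight $\lambda$. The tangent space of $\hat X$ at $v$ has as a basis $v$ and the vectors $\xi_{-\alpha}v$ for
\[
  \alpha\in\Phi=\{\text{roots }\alpha:\langle\lambda,\alpha^\vee\rangle>0\},
\]
where $\xi_\alpha$ denotes a root vector. Let $\theta_i$ be the highest root of $G_i$ and $\delta_i=\langle\lambda,\theta_i^\vee\rangle$. Number the factors so that $\delta=\delta_1$ is the largest.

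We record some standard estimates. If $G_i$ has rank $\ell_i$, then $\ell_i\leq n_i\leq2\ell_i^2$. If its highest weight is a sum of $s_i$ fundamental weights, then $s_i\leq\delta_i\leq6s_i$ and
\begin{equation}\label{eq:weyl}
  N_i\geq\binom{s_i+\nu_i}{\nu_i}.
\end{equation}
Here $\nu_i\geq\ell_i$ is the least dimension of a nontrivial flag variety of $G_i$, and $\nu_i\geq3$ unless $G_i$ is $\SL_2$ or $\SL_3$. Indeed, Weyl's dimension formula is log-concave, so it suffices to check \eqref{eq:weyl} for multiples of one fundamental weight. There it is the usual lower bound for a Hilbert function.

Finally, suppose a block of size $m$ has sum zero and span of dimension at least $t$. Applying Lemmas~\ref{lem:cancel} and~\ref{lem:span} to its $G$-translates gives
\begin{equation}\label{eq:block}
  \rmax\leq mN/t+m^2(n+1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
Since $N/n\leq(1+1/n)\rgen$, it is enough to prove $\rmax\leq(1+\eps)N/n+Cen$. By \eqref{eq:BT} and \eqref{eq:generic} we have $\rmax\leq2N/n+4n$. So if no $C$ works, there is a sequence of varieties with
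\[
  N/(en^2)\to\infty,\qquad\rmax>(1+\eps)N/n .
\]
We pass to subsequences freely and contradict the second inequality in each of five cases. If $\delta$ is bounded then $n\to\infty$. In that event we call $X_i$ small if $n_i\leq\sqrt n$, and large otherwise.

\smallskip
\emph{Case 1: $\delta$ is bounded, and the product of the $N_i$ over the small factors tends to infinity.}
Let $Z$ be the product of the small factors, or of $\lfloor n^{1/4}\rfloor$ of them if there are more. Then $X=Z\times Y$ with $n_Z=o(n)$ and $N_Z\to\infty$.

Start from the highest weight vector of $V_Z$, and repeatedly sweep out the current set by a root subgroup that does not preserve its linear span. Each step increases the dimension of the span, by a factor of at most $6\delta+1$. For any fixed $k$ we thus find an image of an affine space in $\hat Z$ whose linear span has dimension $m-1\in[k,(6\delta+1)k]$. Then $m$ general points $z_j$ of it satisfy a relation with no zero coefficient. For a fixed nonzero $y\in\hat Y$, the points $z_j\otimes y$ form a block with sum zero and $t\geq(m-1)(n_Y+1)$. By \eqref{eq:block}, $\rmax\leq(1+1/k+o(1))N/n$.

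\smallskip
\emph{Case 2: $\delta$ and that product are both bounded.}
The ranks of the large factors tend to infinity, so these factors are classical. In each of them write the weight as $\sum\lambda_a\epsilon_a$ in the standard coordinates. These take boundedly many values, so one value is taken on a set $I_i$ of indices with $|I_i|\to\infty$. In type $A$, shift the coordinates to make this value zero.

If this value is nonzero in some factor, choose three indices $a$ from its set $I_i$. Otherwise choose at most three indices $a$ from the large factors, with $\lambda_a\neq0$ and $\sum|\lambda_a|\geq3$. This is possible: if not, the module of the large factors would lie in a product of at most two standard modules or their duals, giving $N=O(n^2)$. For a fixed $K$, attach to each chosen $a$ auxiliary indices $a_1,\dotsc,a_K$ from the set $I_i$ of its factor, with all indices distinct. In the two situations respectively, put
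\[
  \gamma_{a,j}=\epsilon_a+\epsilon_{a_j},\qquad\gamma_{a,j}=\operatorname{sgn}(\lambda_a)(\epsilon_a-\epsilon_{a_j}).
\]
For each $a$ these roots generate a subsystem of type $A_K$. The corresponding subgroups commute, so $L=\SL_{K+1}$ acts diagonally. The vector $v$ is a highest weight vector for $L$ and generates $\Sym^d\F^{K+1}$, where $d=\sum_a\langle\lambda,\gamma_{a,1}^\vee\rangle\geq3$. We may assume $d$ is constant; it does not depend on $K$.

The set $\Phi$ is stable under permutations of $I_i$, and a root involves at most two indices. Hence only $o(n)$ roots in $\Phi$ involve an auxiliary index. Discard them. Discard also the $o(n)$ further roots $\alpha$ with some $\alpha-\gamma_{a,j}\in\Phi$, and the $O(1)$ roots involving only chosen indices. For each remaining $\alpha$, the vector $\xi_{-\alpha}v$ is killed by the root vectors of all $\gamma_{a,j}$ and $\gamma_{a,j}-\gamma_{a,j'}$. So it is a highest weight vector for $L$, and it generates $\Sym^{d'}\F^{K+1}$ with $d'\geq d-1\geq\lfloor d/2\rfloor+1$. These $n-o(n)$ submodules form a direct sum.

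Now use Lemma~\ref{lem:code} with $k=d$ and $K+1=dQ$. Since $L$ is transitive on nonzero vectors, we get a block in $Lv$ with sum zero and size at most $b(1+(2d)^d/Q)$. In each of the submodules, it translates the highest weight vector to every $u_c^{d'}$. These $b$ powers are independent, as a monomial involving $\lfloor d/2\rfloor+1$ of the variables of $u_c$ occurs in no other power. Thus $t\geq b(n-o(n))$, and \eqref{eq:block} gives $\rmax\leq(1+(2d)^d/Q+o(1))N/n$, with $Q$ as large as we wish.

\smallskip
\emph{Case 3: $\delta\to\infty$ and $N/(\delta n)^2\to\infty$.}
Put $\theta=\theta_1$ and $f=\xi_{-\theta}$. Then $f^{\delta+1}=0$ on $V$. So the points $\exp(jf)v$, for $0\leq j\leq\delta+1$, with coefficients $(-1)^j\binom{\delta+1}{j}$, form a block with sum zero. Its span is $\F[f]\,T_v\hat X$. The $n$ basis vectors of $T_v\hat X$ other than $fv$ are killed by $\xi_\theta$ and have $\theta^\vee$-weight at least $\delta-1$. Hence $t\geq n\delta$, and \eqref{eq:block} gives $\rmax\leq(1+o(1))N/n$.

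\smallskip
In the remaining cases $\delta\to\infty$ and $N=O(\delta^2n^2)$. Write $X=X_1\times Y$.

\smallskip
\emph{Case 4: $N_Y/n^2$ is bounded away from zero.}
Then $N_1=O(\delta^2)$, so $G_1$ is $\SL_2$ or $\SL_3$ by \eqref{eq:weyl}. In both cases $\delta n=o(N/n)$: in the first $\delta=e$, and in the second $N_1$ has order $\delta^2$.

For $\SL_2$, grade $V$ by the weights of $G_1$. Each of the $\delta+1$ pieces is $V_Y$, with cone $\hat Y$ of dimension $n$. Proposition~\ref{prop:graded} and \eqref{eq:generic} give $\rmax\leq(\delta+2)(N_Y/n+n)=(1+o(1))N/n$.

For $\SL_3$, let the highest weight be $(a,b)$, with $a\geq b$ by duality. Then $N_1=(a+1)(b+1)(a+b+2)/2$, so $b$ is bounded. Points of $\hat X_1$ are multiples of $x^a\otimes y^b$, where $x=(x_0,x')\in\F\oplus\F^2$ and $y=(y_0,y')$ is a covector with $y(x)=0$. Identify $\F^2$ with its dual as an $\SL_2$-module. For $0\leq i\leq a$ and $0\leq h\leq b$, the binary form
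\[
  x_0^{a-i}y_0^{b-h}(x')^i(y')^h
\]
defines an $\SL_2$-equivariant surjection of the module onto $\Sym^{i+h}\F^2$, of weight $i-h$ under $\operatorname{diag}(1,t,t)$. These quotients are pairwise nonisomorphic as graded modules, and their dimensions add up to $N_1$. So the module is their direct sum. This grades $V$ into $\delta+1$ pieces of dimension $O(N/\delta)$, and
\[
  V_j=\bigoplus_{h=0}^b\Sym^{j+2h}\F^2\otimes V_Y\qquad(1\leq j\leq a-b).
\]
The image of $\hat X$ has dimension $n_Y+2$ in the summand $h=0$, and $n_Y+3$ in each other summand. If $b=0$ then $n=n_Y+2$. If $b\geq1$ then $n=n_Y+3$, and the summand $h=0$ is at most half of $V_j$. In either event the equivariant form of Lemma~\ref{lem:span} gives $g_j\leq\dim V_j/n+n+1$. For the other $2b+1$ pieces it gives $g_j\leq\dim V_j/(n_Y+1)+n+1$. Proposition~\ref{prop:graded} yields $\rmax\leq(1+o(1))N/n$.

\smallskip
\emph{Case 5: $N_Y=o(n^2)$.}
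Then $n\to\infty$. Also $n_1=o(n)$, since otherwise \eqref{eq:weyl} makes $N_1$ exceed every fixed power of $\delta n$ along a subsequence. From
\[
  N_Y\geq\prod_{i\geq2}(n_i+1)\geq\tfrac12n_Y\bigl(n_Y-\max_{i\geq2}n_i\bigr)
\]
we see that one factor, say $X_2$, has $n_2\sim n$ and $N_2=o(n_2^2)$. In particular $N_2=O(\ell_2^4)$. By Weyl's formula its module lies in a product of boundedly many standard modules and duals. Hence $n_2=O(\ell_2)$ and $N_2=o(\ell_2^2)$, which leaves only the standard module or its dual. So $X=Z\times X_2$, where $X_2$ is a projective space or a quadric, and $N/n\sim N_Z$. For a projective space, expanding in a basis of points of $\hat Z$ gives $\rmax\leq N_Z$.

Let $X_2\subset\PP U$ be a quadric. Fix $k\geq2$ and a split nondegenerate subspace $U'\subset U$ of dimension $k+1$. Suppose a family of subspaces $B$ of a space $W$ has constant $\mu$ in Lemma~\ref{lem:span}. Apply that lemma to the family $B\otimes(y^\perp\cap U')$, with $y\in U'$ isotropic, using also its $\mathrm{SO}(U')$-equivariance. At most $(1+1/k)\mu+k\dim B$ members span $W\otimes U'$. Since $y^\perp\supset(U')^\perp$, the corresponding spaces $B\otimes y^\perp$ span $W\otimes U$. Note that $y^\perp$ is the tangent space of $\hat X_2$ at $y$.

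If $N_Z/\delta^2\to\infty$, take $W=V_Z$. Take for $B$ the translates of the $(\delta+1)$-dimensional linear span of the $\delta+2$ points of Case~3, formed in $\hat Z$. Lemma~\ref{lem:cancel} gives $\rmax\leq(1+1/k+o(1))N_Z$.

Otherwise $N_1=O(\delta^2)$. As in Case~4, $V_Z$ is graded into $\delta+1=o(N_Z)$ pieces $W$ of dimension $O(N_Z/\delta)$. Take for $B$ the lines in the image of $\hat Z$ in $W$. Then $g_j\leq(1+1/k)\dim W+k$, and Proposition~\ref{prop:graded} gives the same bound. Since $k$ is arbitrary, the proof is complete.
\end{proof}

\section{Applications to Tensor Rank}\label{sec:applications}

We now specialize to several notions of rank, over either field. We end with the examples showing that Theorem~\ref{thm:homog} is sharp.

\subsection{Tensor Completion}

Suppose the entries of a tensor of order $d$ and format $a\times\dotsb\times a$ are prescribed on a set $\Omega$ of positions. The \defining{completion rank} is the least rank of a tensor with those entries. Recording the $\Omega$-entries of a rank one tensor is a polynomial map of degree $d$, with $n<da$ and $\rgen\geq|\Omega|/(da)$. Theorem~\ref{thm:param} gives:

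\begin{corollary}
Fix $d\geq3$. For every pattern $\Omega$, the maximum completion rank is at most $1+\eps$ times the generic completion rank plus $O_{d,\eps}(a^{\lfloor d/2\rfloor})$. If $|\Omega|/a^{\lfloor d/2\rfloor+1}\to\infty$, then the maximum completion rank and all real typical completion ranks are asymptotic to the generic one.
\end{corollary}

The same holds with any independent linear measurements in place of entries.

\subsection{Symmetric and Antisymmetric Tensors}

Combining Theorem~\ref{thm:param} with \eqref{eq:generic} halves the leading term of \eqref{eq:BT} for each of the four notions of rank considered in \cite{BT}.

\begin{corollary}
Fix $d\geq3$ and $j\geq1$. As $a\to\infty$, the maximum rank has the following asymptotic values.
\[
\begin{array}{lll}
\toprule
V&\text{summands}&\rmax\sim\\
\midrule
(\F^a)^{\otimes d}&\text{rank one tensors}&a^{d-1}/d\\
\Sym^d\F^a&\text{powers of linear forms}&a^{d-1}/d!\\
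\bigwedge^d\F^a&\text{simple wedges}&a^{d-1}/(d\cdot d!)\\
\Sym^{jd}\F^a&d\text{th powers of forms of degree }j&j!\,a^{j(d-1)}/(jd)!\\
\bottomrule
\end{array}
\]
\end{corollary}

Theorem~\ref{thm:homog} allows the order to grow. For instance, the maximum rank in $\bigwedge^d\F^a$ is asymptotic to $\binom ad/(d(a-d))$, uniformly for $3\leq d\leq a/2$.

\subsection{Partially Symmetric Tensors}

\begin{example}[The factor $1+1/n$]
Fix $n\geq2$ and embed $\PP^2\times\PP^{n-2}$ in bidegree $(d,1)$, where $d=ns+1$ and $s\to\infty$. Here $e=1$, and rank is the simultaneous Waring rank of $n-1$ ternary forms. Take the forms $xM_i$, where $M_i=y^{is}z^{(n-i)s}$ and $1\leq i\leq n-1$.

We follow the argument of \cite{CCG,CV}. In a decomposition, let $I$ be the ideal of those linear forms that involve $x$. Then $\partial_xI$ annihilates each $xM_i$, so $I+(\partial_x)$ annihilates each $M_i$. The colength of $I+(\partial_x)$ is the number of these linear forms. So the rank is at least the number of monomials dividing some $M_i$, and
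\[
  \rmax\geq s^2n(n-1)/2\sim N/n .
\]
By \eqref{eq:generic}, $\rgen\sim N/(n+1)$. With Theorem~\ref{thm:homog} this shows $\rmax/\rgen\to1+1/n$.
\end{example}

\begin{example}[The term $en$]
Embed $\PP^1\times\PP^{a-1}\times\PP^{a-1}$ in degrees $(e,1,1)$, so $n=2a-1$. A decomposition of $xy^{e-1}\otimes I_a$ can be written as
\[
  xy^{e-1}\otimes I_a=y^e\otimes A+\sum_{i=1}^r(x+t_iy)^e\otimes A_i,
\]
where the $A_i$ have rank one and $r$ is at most its length. Then $\sum_it_i^jA_i$ is zero for $j<e-1$ and invertible for $j=e-1$. The block Hankel matrix $(\sum_it_i^{j+h}A_i)_{0\leq j,h<e}$ is therefore invertible. It is a sum of $r$ matrices of rank one, so $\rmax\geq ea$.

On the other hand $\rgen\leq(e+5)a/2$ by \eqref{eq:generic}. Thus for $\eps<1$ and large $e$ and $a$, the additive term in Theorem~\ref{thm:homog} must have order $en$. In particular, $\rmax/\rgen$ comes arbitrarily close to $2$ for homogeneous varieties of arbitrarily large dimension.
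\end{example}

\end{document}
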